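\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{The black hole horizon of the charged McVittie spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The charged McVittie solution is extended across its black hole horizon. The optimal H\"older exponent of the metric, among all extensions that an observer can traverse, is computed from the mass, the charge, and the late-time expansion law. In a universe with $a\propto t^p$, a subextremal horizon admits a continuous extension but no H\"older continuous one, while an extremal horizon has exponent $1/(1+p)$, also when several black holes are present. If the expansion stops quickly enough, the extension is twice differentiable and contains an inner horizon, contrary to an earlier conjecture.
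\end{abstract}

\maketitle

\section{Introduction}

Few exact solutions of the Einstein equations place a black hole in an expanding universe, and much of what is known about such systems comes from the McVittie metric \cite{McVittie} and its generalizations. The charged version is due to Shah and Vaidya \cite{ShahVaidya} and was found again by Gao and Zhang \cite{GaoZhang}. When the charge equals the mass, any number of centres can be superposed \cite{KT,ChimentoKlemm}. Faraoni, Zambrano Moreno, and Prain \cite{FZP} located the apparent horizons of the charged solution in a dust-dominated universe and in a universe with finite total expansion, and interpreted it as a black hole for $|Q|\leq m$. Finding no inner horizon in the region connected to infinity, they conjectured that a charged black hole loses this horizon in any non-trivial environment (see also \cite{Hammad}). The causal structure and the marginal spheres were studied further in \cite{RodriguesZanchin,Guariento,Elacmaz}.

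Both the black hole interpretation and the fate of the inner horizon depend on a null boundary which lies at infinite cosmic time but at finite affine distance. For the neutral solution with $\Lambda=0$, Kaloper, Kleban, and Martin \cite{Kaloper} argued that this boundary is a weak singularity, whereas Lake and Abdelqader \cite{Lake} proposed an extension through it. Nolan \cite{Nolan} proved that infalling observers measure a divergent curvature there. The most precise result is that of Li \cite{Li}, for $Q=0$, $\Lambda>0$, and a fluid with constant equation of state. Li determined the optimal regularity of an extension when a certain exponent is at least $2$, and excluded $C^2$ extensions when it is smaller. This leaves open the optimal regularity below $C^2$, the effect of charge, and the backgrounds with $\Lambda=0$, which include both of those studied in \cite{FZP}.

Here we address these three questions, and we also treat the degenerate horizons of the multi-centre solution. The affine coordinates used for non-degenerate horizons, and the curvature argument above $C^2$, follow \cite{Li}. Between $C^1$ and $C^2$ we use holonomy, an idea of Sbierski \cite{SbierskiHol}. Below $C^1$ we use a regularity estimate for isometries in the spirit of Calabi and Hartman \cite{CalabiHartman} (see \cite{Braun} for Lorentzian results of this kind), which we prove in the form needed. Related obstructions for weak null singularities are known for Lipschitz extensions \cite{SbierskiHol,SbierskiCurv} and for spherically symmetric extensions with $L^q$ connection \cite{CameronSbierski}.

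\section{The charged McVittie spacetime and the regularity of its horizon}

We set $G=c=1$ and take a spatially flat background with smooth scale factor $a(t)$ and Hubble function $H=\dot a/a$. In terms of the areal radius $R$, the metric is \cite{Guariento}
\begin{align}
g&=-N^2dt^2+\left(\frac{dR}{N}-HR\,dt\right)^2+R^2d\Omega^2\,,\label{metric}\\
N&=\sqrt{1-\frac{2m}{R}+\frac{Q^2}{R^2}}\,,
\end{align}
with $m>0$. If $|Q|\leq m$ we take $R>r_+$, where $r_\pm=m\pm\sqrt{m^2-Q^2}$. The sources are the Maxwell field $F=QR^{-2}dt\wedge dR$ and a perfect fluid flowing normally to the slices of constant $t$, with
\be\label{fluid}
8\pi\rho=3H^2\,,\qquad 4\pi(\rho+P)=-\dot H/N\,.
\ee

Only late times matter. We assume that $H$ decreases to a limit $H_\infty\geq0$ and that, for some smooth $\phi>0$ and some constant $\lambda\geq0$,
\be\label{decay}
\dot H\sim-\phi(t)\,,\qquad \dot\phi/\phi\to-\lambda\,.
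\ee
The symbol $\sim$ means that the ratio tends to one, and $\asymp$ will mean that it stays between positive constants. A power law $a\propto t^p$ has $H_\infty=\lambda=0$. A fluid with constant $w>-1$ together with $\Lambda=3H_\infty^2>0$ has $\lambda=3(1+w)H_\infty$.

The limiting static geometry is described by $f(R)=N^2-H_\infty^2R^2$. Its black hole horizon is a zero $R_*$ of $f$, with surface gravity
\be\label{kappa}
\kappa=\frac12\frac{df}{dR}\Big|_{R_*}=\frac{3mR_*-R_*^2-2Q^2}{R_*^3}\,.
\ee
For $H_\infty=0$ one has $R_*=r_+$. We suppose that $\kappa>0$, except in Sec.~\ref{extremal}. When $\lambda>\kappa$ we also require that $\phi$ be a multiple of $e^{-\lambda t}$ and that every derivative of $H$ be $O(e^{-\lambda t})$.

It is convenient to introduce the proper distance $\ell$ through $d\ell=dR/N$, with a prime denoting $d/d\ell$. Then $R'=N$ and $R''=m/R^2-Q^2/R^3$. Hence $R$ and $N$ are analytic near the value $\ell_*$ corresponding to $R_*$, even if $N$ vanishes there, and $\kappa=N'-H_\infty N$ at $\ell_*$. The ingoing radial light rays obey
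\be\label{ray}
\dot\ell=HR-N\,.
\ee
Since $\kappa>0$, all rays which are close to $\ell_*$ at a sufficiently late time converge to $\ell_*$. We label the converging rays by a smooth parameter $v$ with $K\equiv\partial_v\ell>0$, and set $J=NK=\partial_vR$. Then
\be\label{Keq}
\dot K=(HN-N')K\,,
\ee
and $g=-2J\,dt\,dv+K^2dv^2+R^2d\Omega^2$. The remaining affine length of a ray is
\be
s(t,v)=\int_t^\infty J\,dt\,,
\ee
which is finite because $K$ decays exponentially. Writing $s_v=\partial_vs$ at fixed $t$, we obtain
\be\label{gauss}
g=2\,dv\,ds+(K^2-2s_v)\,dv^2+R^2d\Omega^2
\ee
and $F=QR^{-2}dv\wedge ds$. The horizon is the boundary $s=0$. Since $t$ increases along future-directed causal curves and diverges at $s=0$, no signal can return from it. A relabelling of the rays multiplies $s$ by a smooth positive function of $v$, so the choice of label is immaterial. All estimates below are uniform on compact intervals of $v$.

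For non-integer $\alpha>0$, a metric is of class $C^\alpha$ if its derivatives of order $\lfloor\alpha\rfloor$ are locally H\"older continuous with exponent $\alpha-\lfloor\alpha\rfloor$. A $C^\alpha$ extension at a horizon point $q$ is a smooth isometric embedding $\iota$ of a one-sided neighbourhood of $q$ into a four-manifold with a $C^\alpha$ Lorentzian metric $\tilde g$. No symmetry and no field equation is imposed on $\tilde g$. We call the extension \emph{traversable} at $q$ if some timelike curve tending to $q$ has an endpoint in it, and the four-velocity of this curve stays bounded both in our coordinates and in a chart around the endpoint.

Our result is expressed by the exponent
\be\label{beta}
\beta=\begin{cases}
\lambda/\kappa\,, & H_\infty>0,\ \lambda\neq\kappa,\\[3pt]
\dfrac{2\lambda}{\kappa+\lambda}\,, & H_\infty=0,\ |Q|<m,\ \lambda<\kappa,\\[9pt]
\dfrac{\kappa+\lambda}{2\kappa}\,, & H_\infty=0,\ |Q|<m,\ \lambda>\kappa,\\[9pt]
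\dfrac{1}{1+p}\,, & |Q|=m,\ -\dot H/H^2\to1/p,
\end{cases}
\ee
where $0<p<\infty$ in the last line.

\emph{In each of these cases the spacetime has a traversable extension across its whole black hole horizon which is continuous, is of class $C^\alpha$ for every $\alpha<\beta$, and has a Reissner-Nordstr\"om(-de Sitter) interior. Unless $\beta$ is a positive integer, no $C^\alpha$ extension with $\alpha>\beta$ is traversable at any point of this horizon. The last case holds at each horizon of the multi-centre solution.}

Traversability is a mild requirement. In all the charts constructed below, $g$ is continuous up to the horizon and has bounded derivatives along the tangential coordinates $\xi=(v,\omega^A)$, where the $\omega^A$ are angles. Let $u_0$ be a future-directed unit timelike vector at $q$, so that $u_0^s<0$. Along a geodesic with proper time $\sigma$,
\be
\frac{du_\xi}{d\sigma}=\frac12\,\partial_\xi g_{ab}\,u^au^b\,,
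\ee
and near $(q,u_0)$ the condition $u^au_a=-1$ determines $u_s$ continuously from the position and the $u_\xi$. Thus $|du_\xi/ds|\leq C$ as long as $u$ is close to $u_0$. Every geodesic starting sufficiently close to $(q,u_0)$ therefore reaches the horizon, with bounded velocity and in finite proper time.

If such a geodesic has an endpoint in a locally Lipschitz extension, that extension is automatically traversable. Indeed, in a chart around the endpoint in which $x^0$ is a time function we have $|u|\leq C\,dx^0/d\sigma$. The geodesic equation gives $|du/dx^0|\leq C|u|$, and $u$ is bounded by Gronwall's inequality.

We will use traversability through one consequence. An orthonormal frame whose timelike vector is the observer's velocity is bounded in both charts. There are thus points $x_n\to q$ such that $\iota(x_n)$ converges and the Jacobian matrices $L_n=D\iota(x_n)$ and their inverses are bounded.

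\subsection{A criterion for horizons of low regularity}\label{criterion}

Let a metric be smooth for $s>0$ in coordinates $(s,\xi)$, with a continuous Lorentzian limit at $s=0$, and let $\vartheta$ be the polar angle. Suppose that, locally uniformly in $\xi$ as $s\to0$,
\be\label{crit}
|\partial_\xi g|\leq C\,,\quad |\partial_sg|\leq C\,\frac{\delta(s)}{s}\,,\quad
\frac{s\,\partial_sg_{\vartheta\vartheta}}{\delta(s)}\to c(\xi)\,.
\ee
Here $c$ is continuous and positive, and $\delta>0$ satisfies
\be\label{regvar}
\delta\to0\,,\qquad \frac{s}{\delta}\frac{d\delta}{ds}\to\beta\in[0,1)\,.
\ee
Then $\delta=s^{\beta+o(1)}$. Integration of (\ref{crit}) shows that $g$ is $C^\alpha$ up to $s=0$ for $0<\alpha<\beta$, and its first derivatives are locally square integrable if $\beta>1/2$. We now prove that there is no traversable $C^\alpha$ extension with $\alpha>\beta$. It is enough to consider $\alpha<1$.

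We need a H\"older form of Korn's inequality. If $Y_i$ is smooth on a closed ball and $e_{ij}=\partial_iY_j+\partial_jY_i$, then
\be\label{korn}
[\partial Y]_\alpha\leq C\,[e]_\alpha\,,
\ee
where $[\,\cdot\,]_\alpha$ is the H\"older seminorm on the ball and $C$ is independent of the radius. To see this, rescale to the unit ball and put $U=\partial_jY_k$, so that $2\partial_iU=\partial_ie_{jk}+\partial_je_{ik}-\partial_ke_{ij}$. For $0<\zeta\leq1$ define
\be
U_\zeta(x)=\int U\big((1-\zeta)x+\zeta z\big)\,\chi(z)\,d^4z\,,
\ee
with $\chi$ a test function of unit integral in the ball. A derivative of $U_\zeta$ with respect to $x$ or $\zeta$ is an integral of first derivatives of $e$. Write these as $\zeta^{-1}\partial_z[e((1-\zeta)x+\zeta z)-e(x)]$ and integrate by parts. The result is bounded by $C\zeta^{\alpha-1}[e]_\alpha$. Hence
\be
|U(x)-U(x')|\leq C\left(\zeta^\alpha+\zeta^{\alpha-1}|x-x'|\right)[e]_\alpha\,,
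\ee
and the choice $\zeta=|x-x'|/2$ gives (\ref{korn}).

Assume now that a traversable extension exists, with $x_n$ and $L_n$ as above. Set $\epsilon_n=s(x_n)/2$ and $\delta_n=\delta(2\epsilon_n)$, so that $\epsilon_n^\alpha=o(\delta_n)$. For $|y|\leq1$ and $|z|\leq2$, with $y^0$ along the $s$ direction, define the matrices
\begin{align}
g_n(y)&=g(x_n+\epsilon_ny)\,,\\
\tilde g_n(z)&=L_n^T\,\tilde g\big(\iota(x_n)+\epsilon_nL_nz\big)L_n\,.
\end{align}
They have the same value $b_n$ at the origin, and $b_n$ and $b_n^{-1}$ are bounded. Moreover, $[g_n]_\alpha\leq C\delta_n$ and $[\tilde g_n]_\alpha\leq C\epsilon_n^\alpha$.

On a ball $|y|\leq\varrho\leq1$ whose image lies in the chart of the extension, write
\be
\iota(x_n+\epsilon_ny)=\iota(x_n)+\epsilon_nL_n\big(y+\Psi(y)\big)\,.
\ee
Both $\Psi$ and $D\Psi$ vanish at $y=0$. With $Y=b_n\Psi$, the condition that $\iota$ be an isometry reads
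\begin{align}
g_n-b_n&=e+D\Psi^Tb_nD\Psi\nonumber\\
&\quad+(1+D\Psi)^T\big[\tilde g_n(y+\Psi)-b_n\big](1+D\Psi)\,.\label{iso}
\end{align}
Let $Z(\varrho)=[D\Psi]_\alpha$ on this ball. As long as $Z\leq1$ we have $|D\Psi|\leq Z$ and $|y+\Psi|\leq2$, so the image remains well inside the chart and the ball can be enlarged. Equations (\ref{korn}) and (\ref{iso}) then give
\be
Z\leq C_1(\delta_n+Z^2)
\ee
with $C_1$ independent of $n$ and $\varrho$. Since $\Psi$ is smooth and $\alpha<1$, the function $Z(\varrho)$ is continuous and starts from zero. For large $n$ it cannot reach $2C_1\delta_n$, and this bound therefore holds up to $\varrho=1$. Going back to (\ref{iso}), we find
\be\label{gauge}
e=g_n-b_n+o(\delta_n)
\ee
uniformly on the unit ball.

Every symmetrized gradient satisfies
\be
\partial_0^2e_{\vartheta\vartheta}-2\partial_0\partial_\vartheta e_{0\vartheta}+\partial_\vartheta^2e_{00}=0\,.
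\ee
Pair this identity with any test function $\chi$, move the derivatives onto $\chi$, and insert (\ref{gauge}). The last two terms contribute $o(\delta_n)$, because $\partial_\vartheta g_n=O(\epsilon_n)$. Thus
\be
\int\frac{\partial_0(g_n)_{\vartheta\vartheta}}{\delta_n}\,\partial_0\chi\;d^4y\to0\,.
\ee
By (\ref{crit}) and (\ref{regvar}), however, the first factor converges uniformly to $\frac12c(q)(1+y^0/2)^{\beta-1}$. This function is not constant in $y^0$, and we have a contradiction.

\subsection{Dust-dominated and other slowly relaxing backgrounds}\label{slow}

Let $\kappa>0$, and define $\lambda_0=\min(\lambda,\kappa)$ if $H_\infty=0$ and $\lambda_0=0$ otherwise. With
\be
\mu=\kappa+\lambda_0\,,\qquad \nu=\lambda+\lambda_0\,,
\ee
the first three lines of (\ref{beta}) all read $\beta=\nu/\mu$. In this subsection $\lambda<\kappa$, so that $\beta<1$, and we verify the criterion (\ref{crit}).

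Put $z=\ell-\ell_*$ and $\eta=H-H_\infty$. By (\ref{decay}) and l'H\^opital's rule, $\dot\eta/\eta\to-\lambda$. Equation (\ref{ray}) and its time derivative give
\begin{align}
\frac{d}{dt}\frac{z}{\eta}&=R-\left(\frac{N-H_\infty R}{z}+\frac{\dot\eta}{\eta}\right)\frac{z}{\eta}\,,\\
\frac{d}{dt}\frac{\dot z}{\phi}&=\frac{\dot H}{\phi}R-\left(N'-HN+\frac{\dot\phi}{\phi}\right)\frac{\dot z}{\phi}\,.
\end{align}
Both brackets tend to $\kappa-\lambda>0$, while the source terms tend to $\pm R_*$. Therefore
\be\label{zasym}
z\sim\frac{R_*\,\eta}{\kappa-\lambda}\,,\qquad \dot z\sim-\frac{R_*\,\phi}{\kappa-\lambda}\,.
\ee
If $H_\infty=0$ then $N\sim\kappa z$, and otherwise $N$ has a positive limit. In both cases $\dot N/N\to-\lambda_0$, and $N$ is asymptotically the same on all rays. Since $\dot K/K\to-\kappa$, it follows that $\dot J/J\to-\mu$, that $s\sim J/\mu$, and that $K/N$ decays exponentially.

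Next we control the dependence on $v$. Integrate (\ref{Keq}) for $\ln K$ and differentiate once and then twice in $v$. The integrands are $O(K)$, so the first two $v$-derivatives of $\ln K$ converge uniformly as $t\to\infty$. The same is true of $\ln J$, because $\partial_v\ln N=N'K/N$. Consequently $s_v$ and $s_{vv}$ are $O(s)$. Also, for a fixed reference ray $v_1$, the ratio $s(t,v)/s(t,v_1)$ converges uniformly to a positive continuous function $\Gamma_1(v)$.

The component $g_{vv}=K^2-2s_v$ thus tends to zero. Using $\partial_s=-J^{-1}\partial_t$, we find that
\be
\partial_sg_{vv}=2(N'-HN)\frac{K}{N}-2\,\partial_v\ln J
\ee
is bounded.

Define $\delta(s)$ to be the value of $N\phi$ on the reference ray at affine distance $s$. The logarithmic time derivatives of $N\phi$ and $s$ tend to $-\nu$ and $-\mu$, so (\ref{regvar}) holds with $\beta=\nu/\mu$. From (\ref{zasym}),
\be
s\,\partial_sR=-\frac{s}{J}N\dot z\sim\frac{R_*\,\Gamma_1(v)^{-\beta}}{\mu(\kappa-\lambda)}\,\delta(s)\,.
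\ee
Finally, the $v$-derivative at fixed $s$ is $\partial_v|_t-s_v\partial_s$, and the estimates above show that it is bounded on $g_{vv}$ and on $R$. This establishes (\ref{crit}).

At $s=0$ the metric (\ref{gauss}) equals $2\,dv\,ds+R_*^2d\Omega^2$. It therefore joins continuously to
\be\label{static}
g_0=2\,dv\,ds-f(R_*+s)\,dv^2+(R_*+s)^2d\Omega^2\,,
\ee
taken for $-R_*<s\leq0$, and so does the Maxwell field. The metric (\ref{static}) is the Reissner-Nordstr\"om(-de Sitter) interior in ingoing coordinates. Section~\ref{criterion} shows that the resulting extension has the regularity claimed and that it cannot be improved.

For $a\propto t^p$ and $|Q|<m$, which includes dust and the neutral McVittie solution, $\beta=0$. Here $R-r_+\sim\kappa z^2/2$ and $\ln s\sim-\kappa t$, so that
\be\label{log}
R-r_+\sim\frac{\kappa\,r_+^2\,p^2}{2\ln^2s}\,.
\ee
The horizon can be crossed with a continuous metric, but with no H\"older continuous one. A small neutral black hole in a universe with dust and $\Lambda>0$ has instead $\beta\simeq12\,mH_\infty$, which is positive but far below the range $\beta\geq2$ solved in \cite{Li}.

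\subsection{Finite expansion and other rapidly relaxing backgrounds}\label{fast}

Now let $\lambda>\kappa$, so that $\beta>1$. The analytic function $H_\infty R-N$ has a simple zero at $z=0$, with slope $-\kappa$. There is thus an analytic variable $X=z+O(z^2)$ in which (\ref{ray}) becomes
\be\label{Xeq}
\dot X=-\kappa X+\eta\,G(X)\,,
\ee
with $G$ analytic and positive. The quantity $e^{\kappa t}X$ increases to a finite limit along each ray. For $H_\infty=0$ the limit is positive, since $X>0$. For $H_\infty>0$, the rays with positive limit are those which end on the black hole horizon. The others belong to the white hole part of the boundary \cite{Lake,Guariento} and are not considered here.

We choose $v$ so that the limit is $e^{\kappa v}$. Then
\be
X=e^{\kappa(v-t)}-e^{-\kappa t}\int_t^\infty e^{\kappa t'}\eta\,G(X)\,dt'\,.
\ee
For large $t$ this is a contraction, whose solution depends smoothly on $v$. The $v$-derivatives obey linear integral equations with the same small kernel, and the $t$-derivatives follow from (\ref{Xeq}). By induction,
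\be
X=e^{\kappa(v-t)}+\OO(e^{-\lambda t})\,,
\ee
where $\OO$ denotes a bound which also holds for every derivative in $t$ and $v$.

Let a subscript $0$ mark quantities computed from the first term alone, with $H=H_\infty$. They depend only on $v-t$, whence $K_0=N_0-H_\infty R_0$, $s_0=R_0-R_*$, and $K_0^2-2\partial_vs_0=-f(R_0)$. Since $N=\OO(e^{-\lambda_0t})$ and $K=\OO(e^{-\kappa t})$, the differences
\be
R-R_0\,,\quad J-J_0\,,\quad s-s_0\,,\quad K^2-K_0^2
\ee
are all $\OO(e^{-\nu t})$. In particular, $e^{\mu t}s$ and $e^{\mu t}J$ are $\OO(1)$ and have positive limits. The vector fields
\be
s\,\partial_s=-\frac{s}{J}\,\partial_t\,,\qquad \partial_v|_s=\partial_v|_t+\frac{s_v}{J}\,\partial_t
\ee
therefore preserve $\OO$ bounds. Comparing (\ref{gauss}) with (\ref{static}), we obtain
\be\label{fastest}
\left|\partial_s^i\partial_v^j(g-g_0)\right|\leq C_{ij}\,s^{\beta-i}
\ee
for all $i$ and $j$. Setting $g=g_0$ for $s\leq0$ gives an extension of class $C^\alpha$ for all $\alpha<\beta$.

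To prove optimality, let $k=-\partial_s$ be the affine tangent of the rays. Equation (\ref{fluid}) and the Raychaudhuri equation give
\be\label{ricci}
R_{ab}k^ak^b=-\frac{2\,\partial_s^2R}{R}=-\frac{2\dot H}{NK^2}\asymp s^{\beta-2}\,.
\ee
Suppose that $\beta$ is not an integer and that there is a traversable $C^\alpha$ extension with $\beta<\alpha<\lfloor\beta\rfloor+1$. The Christoffel symbols $\Gamma$ and $\tilde\Gamma$ of both metrics are bounded, and their transformation law gives
\be
|\partial D\iota|\leq C\left(|D\iota|+|D\iota|^2\right).
\ee
We integrate this inequality along straight segments starting from $x_n$, with $n$ large. It follows that a half-ball around $q$ is mapped into the chart of the extension, with $D\iota$ and its inverse bounded. In particular, the ray ending at $q$ has an endpoint there and a bounded tangent.

If $\beta>2$, the contraction $R_{ab}k^ak^b$ is then a $C^{\alpha-2}$ function of $s$ up to $s=0$. By (\ref{ricci}) its Taylor polynomial of degree $\lfloor\beta\rfloor-2$ vanishes. Hence it is $O(s^{\alpha-2})$, contradicting the lower bound in (\ref{ricci}).

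If $1<\beta<2$, consider the rectangle $\epsilon\leq s\leq2\epsilon$, $\vartheta_q\leq\vartheta\leq\vartheta_q+\epsilon$, with the other coordinates fixed at their values at $q$. In either chart, parallel transport around it is
\be
1-\oint\Gamma_a\,dx^a+O(\epsilon^2)\,.
\ee
In the chart of the extension the integral is $O(\epsilon^\alpha)$, since a constant can be subtracted from $\tilde\Gamma$. In our chart $\Gamma^\vartheta_{\vartheta s}=\partial_s\ln R$ and $\Gamma^\vartheta_{ss}=0$, so one entry of the integral has magnitude
\be
\epsilon\left|\int_\epsilon^{2\epsilon}\partial_s^2\ln R\;ds\right|\asymp\epsilon^\beta
\ee
by (\ref{ricci}). The two holonomies are conjugate through the bounded matrix $D\iota$, which is impossible as $\epsilon\to0$.

As an example, take the finite expansion model of \cite{FZP},
\be
a(t)=\frac{a_{\rm f}+a_{\rm i}}{2}+\frac{a_{\rm f}-a_{\rm i}}{2}\tanh\frac{t}{t_0}\,,\qquad a_{\rm f}>a_{\rm i}>0\,.
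\ee
At late times $H$ is an analytic function of $e^{-2t/t_0}$ with a simple zero, so our assumptions hold with $H_\infty=0$ and $\lambda=2/t_0$. For $|Q|<m$ and $\kappa t_0<2$,
\be
\beta=\frac12+\frac{1}{\kappa t_0}\,.
\ee
The extension is $C^2$ if $t_0<2/(3\kappa)$, and no traversable $C^2$ extension exists if $2/(3\kappa)<t_0<2/\kappa$. In the former case the stress-energy tensor is continuous, the fluid contribution vanishes for $s\leq0$, and the Einstein-Maxwell equations hold everywhere with no surface layer. For $Q\neq0$ this solution contains the regular inner horizon $R=r_-$.

The examples plotted in \cite{FZP} have $m=1$ and $Q=1/2$, so that $\kappa=14\sqrt3-24\simeq0.249$. Their time scales $t_0=1$ and $t_0=0.57$ give $\beta\simeq4.5$ and $\beta\simeq7.6$. Both spacetimes therefore extend to exact solutions with an inner horizon, of class $C^4$ and $C^7$ respectively.

\subsection{The extremal case $|Q|=m$}\label{extremal}

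For $|Q|=m$ and $H_\infty=0$ the surface gravity vanishes, and a different construction is needed. It does not require spherical symmetry. With $d\tau=a\,dt$, the multi-centre solution \cite{ChimentoKlemm} is
\be\label{multi}
g=-\frac{d\tau^2}{W^2}+W^2d\vec x^{\,2}\,,\qquad W=a(\tau)+V\,,
\ee
where $V=\sum_im_i/|\vec x-\vec x_i|$ is a finite sum with $m_i>0$. The Maxwell field is $F=\pm W^{-2}dV\wedge d\tau$. For a single centre, $R=m+a|\vec x|$ brings (\ref{multi}) to the form (\ref{metric}).

Assume that $-\dot H/H^2\to1/p$, which means that the equation of state parameter of the background tends to $w=2/(3p)-1$. Then $a$ and $\tau$ diverge. From $a_\tau=H$ and $aa_{\tau\tau}=\dot H$ we get $d(a/a_\tau)/d\tau\to1+1/p$, and hence
\be\label{gamma}
\frac{\tau a_\tau}{a}\to\gamma\equiv\frac{p}{1+p}\,,\qquad a_{\tau\tau}=O\!\left(\frac{a}{\tau^2}\right).
\ee

Take polar coordinates $(r,\omega)$ around one centre, of mass $m$, and write $V=m/r+h$. The function $h\geq0$ is smooth near this centre, so its angular derivatives are $O(r)$. Set
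\be
R=rW=m+r\,a(\tau)+rh\,.
\ee
For small $r_1$ and $m^2/(2r_1)<v<2m^2/r_1$, let $\tau=T(r,v,\omega)$ solve
\be\label{Teq}
\partial_rT=-W^2\,,\qquad T(r_1,v,\omega)=v\,.
\ee
Equivalently, $\partial T/\partial(1/r)=R^2$. Because $a(\tau)/\tau\to0$, we can choose $r_1$ so that $m^2<R^2<2m^2$ whenever $r\leq r_1$ and $m^2/2\leq rT\leq2m^2$. These bounds on $rT$ are then preserved as $r$ decreases. The solution exists down to $r=0$, with $R\to m$ and $rT\to m^2$.

Introduce the one-form
\be
\Theta=d\tau+W^2dr=T_v\,dv+T_A\,d\omega^A\,.
\ee
In the coordinates $(r,v,\omega)$ the metric is exactly
\be\label{extmetric}
g=2\,\Theta\,dr-\frac{r^2}{R^2}\,\Theta^2+R^2d\Omega^2\,.
\ee
Changing $r_1$ replaces $v$ by a smooth function of $(v,\omega)$. These charts thus fit together, and they cover all the curves $d\tau/dr=-W^2$ with $r\tau\to m^2$. The horizon is their boundary $r=0$, and $r$ plays the role of $s$.

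Define $\delta(r)=r\,a(m^2/r)$, with $a$ regarded as a function of $\tau$. By (\ref{gamma}) it satisfies (\ref{regvar}) with $\beta=1-\gamma=1/(1+p)$. At $\tau=T$ we have
\be
a\sim\frac{\delta}{r}\,,\qquad a_\tau\sim\frac{\gamma\,\delta}{m^2}\,,\qquad a_{\tau\tau}=O(r\delta)\,.
\ee
Differentiating (\ref{Teq}) with respect to tangential coordinates $\xi$ and $\xi'$ gives
\begin{align}
\partial_rT_\xi&=-2W(a_\tau T_\xi+h_\xi)\,,\\
\partial_rT_{\xi\xi'}&=-2W(a_\tau T_{\xi\xi'}+a_{\tau\tau}T_\xi T_{\xi'}+h_{\xi\xi'})\nonumber\\
&\quad-2(a_\tau T_\xi+h_\xi)(a_\tau T_{\xi'}+h_{\xi'})\,.
\end{align}
The coefficient $Wa_\tau=O(\delta/r)$ is integrable at $r=0$. The source terms are bounded in the first equation, and then also in the second. By Gronwall's inequality, $T_\xi$ and $T_{\xi\xi'}$ are bounded. Their $r$-derivatives are therefore $O(\delta/r)$, and they converge uniformly as $r\to0$. Moreover,
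\be
T_v=\exp\int_r^{r_1}2Wa_\tau\,dr\geq1\,,
\ee
so (\ref{extmetric}) has a continuous Lorentzian limit.

Finally, $\partial_\xi R=r(a_\tau T_\xi+h_\xi)$ is bounded, while
\be
\partial_rR=a-\frac{a_\tau R^2}{r}+O(1)\sim\beta\,\frac{\delta}{r}\,.
\ee
All the conditions (\ref{crit}) hold, with $c=2m\beta$.

It remains to attach an interior. The difference between $T$ and its value on a fixed reference curve converges, as $r\to0$, to a $C^2$ function $\bar v(v,\omega)$ with $\partial_v\bar v>0$. On the horizon $\Theta=d\bar v$, and therefore $g=2\,d\bar v\,dr+m^2d\Omega^2$ and $F=\pm\,d\bar v\wedge dr/m$. These values match the extremal Reissner-Nordstr\"om interior
\be
2\,d\bar v\,dr-\frac{r^2}{(m+r)^2}\,d\bar v^2+(m+r)^2d\Omega^2
\ee
on $-m<r\leq0$, whose components in the coordinates $(r,v,\omega)$ are locally Lipschitz. The same construction applies at every centre. Together with Sec.~\ref{criterion}, this proves the last case of (\ref{beta}).

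The exponent is independent of the number, masses, and positions of the black holes. In terms of the equation of state it is
\be
\beta=\frac{3(1+w)}{5+3w}\,,
\ee
which gives $3/5$ for dust and $2/3$ for radiation. For an exact power law, $\delta\propto r^\beta$ and the class $C^\beta$ itself is attained. The connection of our extension is then locally square integrable if and only if $p<1$, that is, if and only if the universe decelerates.

A single extremal black hole in the finite expansion model is more regular still. Put $x=R-m$ and use the advanced time of the static metric, for which $t=v+m^2/x-2m\ln x-x$. The difference between (\ref{metric}) and the static metric is $-2(HR/N)\,dt\,dR+H^2R^2dt^2$. Each of its derivatives in $(v,x)$ is bounded by $e^{-\lambda m^2/x}$ times a power of $x$, so the extension is $C^\infty$.

\subsection{The supercritical case $|Q|>m$}

If $|Q|>m$ and $H_\infty=0$, the function $f$ has no zero and there is no horizon of the type considered here. If $H_\infty>0$, then $f=0$ means $H_\infty=N/R$. By (\ref{kappa}), such a zero has $\kappa>0$ precisely when it lies strictly between the two radii
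\be
\frac{3m\pm\sqrt{9m^2-8Q^2}}{2}\,.
\ee
This requires $Q^2<9m^2/8$, in agreement with \cite{Guariento}. Sections~\ref{slow} and \ref{fast} apply to this horizon without change and give $\beta=\lambda/\kappa$, although the singularity at $R=0$ is then visible from the exterior.

\section{Discussion}

The regularity of the horizon is set by a competition between the decay of the cosmic fluid and the blueshift seen by an infalling observer. At a subextremal horizon the blueshift grows exponentially with $t$, and a power-law decay leaves only the logarithmic modulus of continuity (\ref{log}). At an extremal horizon the blueshift is itself a power of $t$, and a positive H\"older exponent survives. A similar gain of regularity at extremality is known for Cauchy horizons \cite{GajicLuk}. In the dust-dominated universe of \cite{FZP}, the exponent jumps from $0$ to $3/5$ at $|Q|=m$. The latter value is large enough for the curvature of our extension to exist as a distribution \cite{GerochTraschen}. For $\beta<2$, however, we assert the field equations only on the two sides of the horizon.

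The inner horizon was not seen in \cite{FZP} because the exterior McVittie chart ends at the black hole horizon. The solutions of Sec.~\ref{fast} with $\beta>2$ show that a time-dependent cosmological environment does not by itself remove it. They are not the only possible extensions, and we make no claim about the stability of their inner horizons.

Some cases remain open. These are the resonance $\lambda=\kappa$, the optimal class at integer $\beta\geq2$ (where Li found analytic extensions for $Q=0$ and $\Lambda>0$), and degenerate horizons with $H_\infty>0$. Below Lipschitz regularity our optimality statement also relies on traversability. It does not exclude a H\"older extension in whose charts all the observers considered here reach the boundary with unbounded velocity.

\end{document}
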